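\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\oX}{\overline X}
\newcommand{\oB}{\overline B}
\newcommand{\wB}{\widetilde B}

\begin{document}
\title[Limit points of volumes in rank one]{Limit points of volumes of log surfaces\\ of Picard rank one}
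\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J29; Secondary 14J26, 14J17}
\keywords{log canonical surfaces, volume, accumulation points}

\begin{abstract}
We prove that the volumes of all complex log canonical surfaces of Picard rank one with ample canonical class have smallest limit point $\frac1{78}$ and accumulation complexity $4$. Alexeev and Liu proved this for the surfaces built from four lines in the plane. We also characterize the iterated limit points of every order. The smallest ones of orders two and three are $\frac16$ and $\frac12$, and those of order four are exactly the positive integers other than $2$, $3$ and $6$. Along the way we show that the minimal volume of a non-klt surface of rank one is $\frac1{177}$, which determines the smallest limit point in rank two as well.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

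Let $X$ be a normal projective surface over $\mathbb C$ and let $B$ be a reduced divisor on it, possibly zero. We call $(X,B)$ \emph{stable} if it is log canonical and $K_X+B$ is ample. The volumes $(K_X+B)^2$ of stable pairs satisfy the descending chain condition \cite{Ale94}. So every class of such pairs has a smallest volume and, if its volumes accumulate, a smallest limit point.

The \emph{rank} $\rk X$ is the rank of the group of Weil divisors modulo numerical equivalence, that is, the Picard number of a resolution minus the number of exceptional curves. One has $\rho(X)\le\rk X$, with equality if $X$ is $\bQ$-factorial, for instance if its singularities are rational. Let $\bK_R^+$ be the set of volumes of stable pairs of rank at most $R$, and let $\bK_R\subset\bK_R^+$ be the set of volumes of those with $B=0$. We write $\Acc$ for the set of limit points and $\Acc^k$ for its $k$-th iterate.

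Alexeev and W.~Liu \cite{AL19c} studied the surfaces of rank one that come from four general lines in $\bP^2$. One repeatedly blows up nodes of the total transform of the lines, and then contracts all of its components except four, the \emph{survivors}. For these surfaces they showed that the smallest volume is $\frac1{6351}$, that the smallest limit point is $\frac1{78}$, and that $\Acc^4\ne\emptyset=\Acc^5$. Recently J.~Liu and W.~Liu \cite{LL26} extended the first statement to all surfaces of rank one. Here we extend and sharpen the other two.

\begin{theorem}\label{thm:main}
Let $\bK$ be either $\bK_1$ or $\bK_1^+$.
\begin{enumerate}
\item The four smallest elements of $\Acc(\bK)$ are $\frac1{78},\frac1{70},\frac1{60},\frac1{42}$.
\item $\min\Acc^2(\bK)=\frac16$ and $\min\Acc^3(\bK)=\frac12$.
\item $\Acc^4(\bK)=\bZ_{>0}\setminus\{2,3,6\}$. In particular, $\Acc^5(\bK)=\emptyset$.
\end{enumerate}
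\end{theorem}

The smallest point of each order is realized by four lines, so that construction is optimal at every level. Theorem~\ref{thm:acc} describes each set $\Acc^k(\bK)$ geometrically. We also classify the pairs of rank one with $B\neq0$ and volume below $\frac1{42}$; there are exactly three (Theorem~\ref{thm:three}). For $B=0$ we prove that a non-klt surface of rank one has $K_X^2\ge\frac1{177}$, and that this is sharp (Theorem~\ref{thm:177}).

With no bound on the rank the constants are smaller. J.~Liu and Shokurov \cite{LS23} proved that a stable pair with $B\ne0$ has volume at least $\frac1{462}$. J.~Liu and W.~Liu \cite{LL23} proved that a non-klt stable surface has volume at least $\frac1{825}$, and that this is the smallest limit point. Together with our results, these two bounds settle the question in every rank.

\begin{theorem}\label{thm:ranks}
The smallest limit point of $\bK_R$, and of $\bK_R^+$, equals $\frac1{78}$ for $R=1$, $\frac1{462}$ for $R=2$, and $\frac1{825}$ for $R\ge3$. The same holds if the condition $\rk X\le R$ is weakened to $\rho(X)\le R$.
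\end{theorem}

The case $R\ge3$ is essentially contained in \cite{LL23}. The bounds of \cite{LS23,LL23} are used only for $R\ge2$, and our arguments in rank one need no computer.

The main tool is Theorem~\ref{thm:formula}, which expresses the volume through the singularities on $B$ alone. It rests on the Euler characteristic of the logarithmic tangent bundle, which Flenner and Zaidenberg \cite{FZ94} computed for $\bQ$-acyclic surfaces. The closest earlier result is the computer-assisted classification of the klt pairs of rank one with $K_X+bB\equiv0$ and $b\ge\frac67+\frac1{938}$ in \cite{LS23,LL26}. It contains the pairs of volumes $\frac1{60}$ and $\frac1{70}$, but not the pair of volume $\frac1{78}$, which has $b=\frac67$. Our treatment of limit points follows the method of \cite{AL19b}, and adds to it a count of ranks and boundary components.

\section{Surface singularities, twigs, and volumes}\label{sec:sing}

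For a stable pair we write $H=K_X+B$ and $v=H^2$. Weil divisors are pulled back and intersected in the sense of Mumford. A chain of smooth rational curves with self-intersections $-n_i$ is denoted by $[n_1,\dots,n_l]$, and the determinant of the negative of its intersection matrix by $|n_1,\dots,n_l|$.

We recall the classification of log canonical singularities \cite[\S3.3]{Kol13}. A point of $B$ is a smooth point or a quotient singularity of $X$, of one of three kinds. Below, $c_p$ is the coefficient of the different at a point $p$ of the normalization of $B$.
\begin{enumerate}
\item[(a)] A \emph{plt point of index $r\ge1$}. Here $B$ is smooth and is attached, on the minimal resolution, to an end of a chain of determinant $r$. One has $c_p=1-\frac1r$.
\item[(b)] A \emph{node of index $n\ge1$}. The pair is locally toric, its two branches have intersection number $\frac1n$, and $H$ is Cartier. One has $c_p=1$ on both branches.
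\item[(c)] A \emph{dihedral point}. Here $B$ is smooth and is attached to a chain whose last curve meets two more $(-2)$-curves. The divisor $2H$ is Cartier and $c_p=1$.
\end{enumerate}
For a component $C$ of $B$ of geometric genus $g$ one has
\begin{equation}\label{eq:adj}
H\cdot C=2g-2+\sum c_p .
\end{equation}
A positive number of this form is at least $\frac1{42}$. It is at least $\frac16$ if some $c_p$ equals $1$ or if four of them are nonzero. It is at least $\frac12$ if $g>0$ or if two of the $c_p$ equal $1$.

A non-klt point outside $B$ that is not rational is simple elliptic or a cusp. For a rational one, the graph either consists of a central curve and three chains of determinants $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$, or has type $\widetilde D$, with four $(-2)$-curves as its ends.

\begin{definition}
The \emph{twigs} are the nonempty chains in (a), the three chains just mentioned, and the individual $(-2)$-curves at the ends in (c) and in type $\widetilde D$. Write a twig as $[n_1,\dots,n_l]$, starting from its free end, and let $r=|n_1,\dots,n_l|$. Its \emph{slope} is $\theta=|n_2,\dots,n_l|/r$, and we put $\theta^*=|n_1,\dots,n_{l-1}|/r$.
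\end{definition}

These two fractions are in lowest terms, their numerators are inverse modulo $r$, and $\theta$ determines the twig. The $i$-th curve of the twig has log discrepancy $a_i=|n_{i+1},\dots,n_l|/r$. All curves outside the twigs in the graphs above have log discrepancy $0$. Contracting a twig adds $\theta^*$ to the self-intersection of the adjacent curve.

Let $(Y,\Delta)$ be a simple normal crossing (snc) pair with $\Delta$ reduced and $K_Y+\Delta$ big. The positive part $P$ of the Zariski decomposition is the largest nef divisor $\le K_Y+\Delta$. It is semiample \cite{Fuj12}, and contracting the curves orthogonal to it gives the \emph{log canonical model}, a stable pair of volume $P^2$.

\begin{lemma}\label{lem:strict}
If $P\le P'$ are distinct nef and big divisors, then $P^2<P'^2$.
\end{lemma}
\begin{proof}
Let $G=P'-P$. If $P'^2-P^2=G\cdot P+G\cdot P'$ vanishes, then $G\cdot P=G^2=0$. So $G=0$ by the Hodge index theorem.
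\end{proof}

\begin{lemma}\label{lem:irrational}
Let $(Y,\Delta)$ be as above, with $Y$ not rational. Then $K_Y+\frac23\Delta$ is pseudoeffective, and so is $K_Y+\Delta-L$ for every rational component $L$ of $\Delta$. In particular, a stable pair with $X$ not rational has $v\ge\frac13H\cdot B$.
\end{lemma}
\begin{proof}
If one of these divisors is not pseudoeffective, the minimal model program shows that $Y$ is ruled over an irrational curve and that the divisor is negative on the general fiber $\Phi$. But $\Delta\cdot\Phi\ge3$ by bigness, and $L\cdot\Phi=0$.
\end{proof}

\begin{lemma}\label{lem:genus}
Let $(X,B)$ be stable, with $X$ rational and $h^1(\cO_B)>0$. Then $v\ge\frac1{36}$. Suppose moreover that $B$ is irreducible, $p_a(B)=1$, and exactly one smooth point of $B$ is singular on $X$. Then $v\ge\frac1{24}$ and $H\cdot B\le12v$.
\end{lemma}
\begin{proof}
Let $C\le B$ be minimal with $h^1(\cO_C)>0$. It is connected, and each of its components has $g>0$ or two points with $c_p=1$. For $m\ge2$ we have $mH-C=K_X+(B-C)+(m-1)H$. So $H^1(X,mH-C)=0$ by Kodaira vanishing for log canonical pairs \cite{Fuj17}, and all sections of the line bundle $A_m=\cO_X(mH)/\cO_X(mH-C)$ on $C$ lift to $X$. If $m$ is even or there are no dihedral points, $A_m$ has degree $m(2g-2)+\sum\lfloor mc_p\rfloor$ on a component.

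On any subcurve $C'$, the degree of $A_6$ is thus at least $3$ and at least $6(2p_a(C')-2)$, hence at least $2p_a(C')+1$. So $A_6$ is very ample \cite[Thm.~1.1]{CFHR}. If the image of $X$ under $|6H|$ were a curve, it would be a rational normal curve, because $X$ is rational. Since the image contains a copy of $C$, it is a surface. Therefore $36v\ge1$.

In the second situation put $d=H\cdot B$. Take $(m,m')=(4,6)$, $(3,5)$, $(3,4)$, $(2,4)$ for $d=\frac12$, $d=\frac23$, $\frac34\le d<1$, $d=1$ respectively. Then $\deg A_m\ge2$ and $\deg A_{m'}\ge3$. On a resolution, the mobile part $M$ of $|mH|$ is nef and nonzero, and the mobile part $M'$ of $|m'H|$ is nef and big, as above. So $mm'v\ge M\cdot M'\ge1$. In each case $mm'\le24$ and $mm'd\le12$.
\end{proof}

\section{A formula for $(K_X+B)^2$ in terms of twigs}\label{sec:formula}

In this section and the next, $(X,B)$ is stable of rank one and $B\ne0$. Every curve on $X$ is numerically a positive multiple of $H$, so any two curves meet. We put
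\[
d=H\cdot B,\qquad \tau=d/v,\qquad\text{so that}\qquad B\equiv\tau H,\quad K_X\equiv(1-\tau)H .
\]
Let $\pi\colon Y\to X$ be the minimal resolution, let $D$ be the reduced preimage of $B$, and let $\theta_j$ be the slopes of the twigs in $D$. For $m\ge1$ put
\[
h(m)=h^0\big(Y,K_Y+\lceil m\pi^*H\rceil\big),\qquad
\delta(m)=1-2m+\sum_j\lfloor m\theta_j\rfloor .
\]

\begin{theorem}\label{thm:formula}
Assume that $\tau>1$ and $p_a(B)=0$. Then:
\begin{enumerate}
\item $X$ is rational, $B$ is irreducible, and the singularities outside $B$ are Du Val.
\item $v=\sum_j\theta_j-2$.
\item $\sum_{E\subset D}(3+E^2)=10-\mu$, where $\mu$ is the number of exceptional curves not in $D$.
\item $h(1)=0$, and $h(m)-h(m-1)=\delta(m)$ for $m\ge2$. Also, $h(m)=0$ for $m<\tau-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $K=K_Y$. Since $K\cdot\pi^*H<0$, the surface $Y$ is ruled. The connected union of rational curves $D$ supports a divisor of positive square, so $Y$ is rational. As $h^2(\cO_X)=h^0(K_X)=0$, the Leray sequence shows that $X$ has rational singularities.

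Let $k$ be the number of components of $B$, and let $N$ be the number of non-Du Val singularities outside $B$. Add the exceptional curves over these $N$ points to $D$ to get $D'$, and add all the remaining exceptional curves to get $D''$. Then $D'$ is a disjoint union of $N+1$ trees of smooth rational curves, and $\lceil\pi^*H\rceil=K+D'$. By Kawamata--Viehweg vanishing and Riemann--Roch,
\[
h(1)=\chi(2K+D')=K\cdot(K+D')-N .
\]
Let $T=T_Y(-\log D'')$. We have $\chi(T_Y)=2K^2-10$, and the normal bundle of a component $E$ of $D''$ has $\chi=-K\cdot E-1$. There are $\rho(Y)-1+k=9-K^2+k$ components, and $K\cdot D''=K\cdot D'$. Hence
\begin{equation}\label{eq:chi}
\chi(T)=K\cdot(K+D')+k-1=h(1)+N+(k-1).
\end{equation}
A nonzero element of $H^0(T)$ or of $H^2(T)^\vee$ embeds $\cO_Y(K+D'')$ or $\cO_Y(-K)$ into $\Omega^1_Y(\log D'')$. It therefore embeds $\cO_X(H)$ or $\cO_X(-K_X)$ into the reflexive sheaf $\Omega_X^{[1]}(\log B)$. Both divisors are ample. But by the Bogomolov--Sommese theorem for log canonical pairs \cite[Thm.~7.2]{GKKP}, a $\bQ$-Cartier divisorial subsheaf of $\Omega_X^{[1]}(\log B)$ has Iitaka dimension at most $1$. So $\chi(T)\le0$, and \eqref{eq:chi} gives
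\[
h(1)=N=0,\qquad k=1,\qquad K\cdot(K+D)=0,\qquad (K+D)^2=-2 .
\]
This proves (1). Part (3) is the equality $K\cdot(K+D)=0$, rewritten by adjunction and $K^2=10-\rho(Y)$.

Next, $\pi^*H=K+D-\sum a_iE_i$, where the sum runs over the curves of all twigs. The divisor $K+D$ has degree $-1$ on the free end of a twig and degree $0$ on its other curves. So $v=\pi^*H\cdot(K+D)=-2+\sum\theta_j$, which is (2).

For (4), put $x_0=m$ and $x_i=\lfloor ma_i\rfloor$ on each twig. Vanishing and Riemann--Roch for $K+m(K+D)-\sum x_iE_i$ give
\begin{equation}\label{eq:h}
h(m)=1-m^2+\sum_{\text{twigs}}\ \sum_{i=1}^l\Big((x_{i-1}+1)x_i-\tfrac12n_ix_i(x_i+1)\Big).
\end{equation}
Fix a twig. Put $a_0=1$ and $a_{l+1}=0$, so that $a_{i-1}+a_{i+1}=n_ia_i$, and let $S_i=\sum_{j=1}^{x_{i-1}}\lfloor ja_i/a_{i-1}\rfloor$. For $i\le l$, this sum counts the pairs of positive integers $(j,u)$ with $ua_{i-1}/a_i\le j\le x_{i-1}$. In such a pair $u\le x_i$. For each $u\le x_i$ the number of possible $j$ is
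\[
x_{i-1}+1-\lceil ua_{i-1}/a_i\rceil=x_{i-1}+1-n_iu+\lfloor ua_{i+1}/a_i\rfloor .
\]
Thus the $i$-th term of the inner sum in \eqref{eq:h} is $S_i-S_{i+1}$. As $S_{l+1}=0$, the inner sum equals $S_1=\sum_{j=1}^m\lfloor j\theta\rfloor$. This gives $h(m)-h(m-1)=\delta(m)$. Finally, $h(m)\le h^0(X,K_X+mH)$ and $K_X+mH\equiv(m+1-\tau)H$.
\end{proof}

\begin{corollary}\label{cor:slopes}
Under the same assumptions:
\begin{enumerate}
\item If $m\ge2$ and $\delta(m)>0$, then $\tau\le m+1$.
\item If $\tau>5$ and there are exactly three twigs, then each of the intervals $[\frac12,\frac23)$, $[\frac23,\frac34)$, $[\frac34,1)$ contains one slope.
\item If $\tau>7$, then the slopes can be numbered so that
\[
\tfrac12\le\theta_1<\tfrac23\le\theta_2<\tfrac34\le\theta_3<\tfrac56,\qquad \theta_j<\tfrac16\ \text{ for } j\ge4 .
\]
Moreover, $\theta_1\ge\frac35$ or $\theta_3\ge\frac45$; one has $\delta(7)\ge0$; and there are no dihedral points.
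\end{enumerate}
\end{corollary}
\begin{proof}
In (1) we have $h(m)>0$. Let $\nu(t)$ be the number of slopes $\ge t$. The equation $\delta(m)=0$, valid for $2\le m<\tau-1$, reads $\sum_{i=1}^{m-1}\nu(\frac im)=2m-1$. For $m=2,3,4,6$ it gives in turn
\[
\nu(\tfrac12)=3,\quad \nu(\tfrac13)+\nu(\tfrac23)=5,\quad
\nu(\tfrac14)+\nu(\tfrac34)=4,\quad \nu(\tfrac16)+\nu(\tfrac56)=3 .
\]
This implies (2) and the displayed inequalities in (3). Then $m=5$ gives $\nu(\frac35)+\nu(\frac45)=3$, and $\delta(7)=h(7)\ge0$. A dihedral point would give two slopes equal to $\frac12$.
\end{proof}

\section{Minimal volumes of pairs with nonzero $B$}\label{sec:boundary}

\begin{theorem}\label{thm:components}
If $B$ has $k$ components, then $v\ge\frac16$ for $k=2$, $v\ge\frac12$ for $k=3$, and $v\ge(k-3)^2$ for $k\ge4$.
\end{theorem}
\begin{proof}
Let $d_i=H\cdot B_i$. If $B_i$ and $B_j$ meet at $N$ points, then $v=d_id_j/(B_i\cdot B_j)\ge d_id_j/N$. For $k\ge4$ take the two components with the least $N$. Then $d_i,d_j\ge(k-1)N-2\ge(k-3)N$, and the bound follows.

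Let $k=3$ and suppose that $v<\frac12$. Since $v\ge(N-1)^2/N$, any two components meet once. As all $d_i\ge\frac12$, the three nodes have index $1$. So the $d_i$ are equal and less than $1$, and $B_1^2=B_1\cdot B_2=1$. But by \eqref{eq:adj}, $B_1$ then passes through exactly one singular point of $X$, a plt point. So $B_1^2\notin\bZ$, a contradiction.

Let $k=2$ and suppose that $v<\frac16$. If $N\ge3$, then $v\ge(N-2)^2/N\ge\frac13$. If $N=2$, each $d_i$ is $\frac12$ or at least $\frac23$. So $d_1=d_2=\frac12$, both nodes have index $1$, and $B_1^2=2$, which is impossible for the same reason as before. Thus $N=1$ and $d_i\ge\frac16$. If $p_a(B_i)>0$, then $d_i\ge1$ and $v\ge\frac16$. If $\tau\le1$, then $v\ge d\ge\frac13$. The remaining case contradicts Theorem~\ref{thm:formula}(1).
\end{proof}

As in \cite{AL19c}, the \emph{weight vector} of a curve over the four lines $L_1,\dots,L_4$ lists its multiplicities in their pullbacks. The pairs of Table~\ref{tab:three} are the cases 2, 4, 7 of \cite[\S6]{AL19c}. In each of them $B$ is the image of $L_1$. The other three survivors are $(-1)$-curves on $Y$, and their images are numerically $mH$ with the listed $m$, by the formulas of \cite[\S4]{AL19c}. We write $\wB$ for the strict transform of $B$.

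\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccclc}
$v$&$\tau$&Slopes&$\wB^2$&Other survivors&$m$\\
$1/78$&$7$&$\frac12,\frac23,\frac{11}{13}$&$-1$&$(1,2,0,0),(1,0,0,3),(0,1,4,0)$&$9,8,6$\\
$1/70$&$11$&$\frac12,\frac57,\frac45$&$0$&$(1,2,0,0),(0,1,2,0),(0,0,1,4)$&$5,6,4$\\
$1/60$&$13$&$\frac35,\frac23,\frac34$&$1$&$(0,1,2,0),(0,2,0,1),(0,0,1,3)$&$5,4,3$
\end{tabular}
\smallskip
\caption{The pairs of rank one with $B\ne0$ and $v<\frac1{42}$}\label{tab:three}
\end{table}

\begin{theorem}\label{thm:three}
A stable pair of rank one with $B\ne0$ and $v<\frac1{42}$ is isomorphic to one of the three pairs of Table~\ref{tab:three}.
\end{theorem}

\begin{proof}
We have $\tau>1$ because $d\ge\frac1{42}$. By Theorem~\ref{thm:components} and Lemmas~\ref{lem:irrational} and~\ref{lem:genus}, $B\simeq\bP^1$. So Theorem~\ref{thm:formula} applies. Let $r_j$ be the denominator of $\theta_j$. We first find the slopes.

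\smallskip\emph{Case 1: $\tau\le7$.}
Then $d<\frac16$. So $B$ passes through exactly three singular points, all plt, and $\frac56<\sum1/r_j<1$. Since $v=\sum\theta_j-2$, the least common multiple of the $r_j$ exceeds $42$. This leaves the indices $(2,4,11)$, $(2,5,7)$ and $(2,3,r)$. The first requires $\sum\theta_j=2+\frac1{44}$, which has no solution with all $\theta_j<1$. The second requires $v=\frac1{70}$, and then $\tau=11$.

For $(2,3,r)$, the condition $v>0$ forces the slopes to be $\frac12,\frac23,1-\frac ar$, so that $v=\frac16-\frac ar$ and $d=\frac16-\frac1r$. The inequalities $v<\frac1{42}$ and $d\le7v$ say that $7a-1\le r<7a$. Hence $r=7a-1$, $\tau=7$ and $a\ge2$. The third twig consists of five $2$'s, one $3$, and $a-2$ more $2$'s, and it has $\theta^*=1-\frac7r$. Therefore
\[
\wB^2=7d-\tfrac12-\tfrac23-\big(1-\tfrac7r\big)=-1 .
\]
Theorem~\ref{thm:formula}(3) becomes $a+8=10-\mu$. So $a=2$, which is the first row of the table.

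\smallskip\emph{Case 2: $\tau>7$ and $\theta_1\ge\frac35$}, in the notation of Corollary~\ref{cor:slopes}(3).
Then $\delta(12)>0$, so $\tau\le13$ and $d<\frac{13}{42}$. Since $r_1\ge5$, $r_2\ge3$ and $r_3\ge4$, there is no fourth twig. The slopes exceed $\frac35,\frac23,\frac34$ by a total of $v-\frac1{60}<\frac1{140}$. If one of them is strictly larger, its denominator exceeds $28$. Then $d>1-\frac13-\frac14-\frac1{28}=\frac{16}{42}$, a contradiction. We get the third row.

\smallskip\emph{Case 3: $\tau>7$ and $\theta_3\ge\frac45$.}
The inequality $\delta(7)\ge0$ gives $\theta_1\ge\frac47$, or $\theta_j\ge\frac17$ for some $j\ge4$, or $\theta_2\ge\frac57$. The first two options give $v\ge\frac4{105}>\frac1{42}$. So $\theta_2\ge\frac57$. Then $\delta(10)>0$, so $\tau\le11$ and $d<\frac{11}{42}$. Since $r_2\ge7$ and $r_3\ge5$, there is no fourth twig.

The slopes exceed $\frac12,\frac57,\frac45$ by a total of $v-\frac1{70}<\frac1{105}$. If $\theta_1\neq\frac12$ or $\theta_3\ne\frac45$, the corresponding denominator exceeds $21$, and $d>\frac{13}{42}$. So $\theta_1=\frac12$, $\theta_3=\frac45$ and $d=\frac3{10}-\frac1{r_2}$, whence $r_2\le26$. Write $\theta_2=\frac57+\frac u{7r_2}$. Then $15u<r_2$, so $u\le1$.

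Suppose $u=1$. Then $r_2>15$ and $r_2\equiv4\pmod7$, while $d\le11v$ gives $r_2\le18$. So $\theta_2=\frac{13}{18}$, $v=\frac1{45}$ and $\tau=11$. The twigs are $[2]$, $[2,2,3,3]$, $[2,2,2,2]$, and $\wB^2=\frac{121}{45}-\frac12-\frac7{18}-\frac45=1$. Now Theorem~\ref{thm:formula}(3) reads $11=10-\mu$, which is absurd. Thus $u=0$, and we get the second row.

\smallskip\emph{Uniqueness.}
In each row the slopes determine $v$, $\tau$ and the weighted graph of $D$, and Theorem~\ref{thm:formula}(3) gives $\mu=0$. The $r_j$ are pairwise coprime and $r_1r_2r_3=1/v$. So the components of $D$ span a sublattice $\Lambda$ of finite index in the unimodular lattice $\Pic Y$, of discriminant $\pm r_1r_2r_3B^2=\pm\tau^2$. The group $\Lambda^\vee/\Lambda$ is generated by the classes $e_j$ dual to the three free ends, and $r_1e_1=r_2e_2=r_3e_3$. Hence it is cyclic, and $\Pic Y/\Lambda$ is its only subgroup of order $\tau$. It follows that $\Pic Y$ is isometric to the Picard lattice of the corresponding surface in the table, compatibly with the components of $D$, and hence with $K_Y$. Let $\Gamma\in\Pic Y$ correspond to one of the three listed survivors. It is effective by Riemann--Roch.

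Every curve on $X$ is numerically $mH$ with $m\in\bZ$, since $H/v$ is Cartier. If the curve is not $B$, its intersection number $md=m-\sum m/r_j$ with $B$ is a nonnegative integral combination of the $1/r_j$. This means that $m\ge\sum\lceil m/r_j\rceil$. So $m\ge6,4,3$ in the three rows respectively, and this holds for $B$ too. The values of $m$ in the table are less than twice these bounds. Therefore $\Gamma=\Gamma'+G$, where $\Gamma'$ is an irreducible curve not contracted by $\pi$, and $G\ge0$ is exceptional. We have $\Gamma\cdot G\ge0$, so $G\ne0$ would give $\Gamma'^2\le-1+G^2\le-2$. This is impossible, since $K_Y\cdot\Gamma'\le K_X\cdot\pi(\Gamma')<0$.

So the three classes are represented by $(-1)$-curves. Each meets two disjoint components of $D$. Together with $D$ they form an snc divisor with the same weighted graph as for the pair in the table. It contracts to four general lines in $\bP^2$, and these are unique up to projective equivalence.
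\end{proof}

\section{Minimal volume of non-klt surfaces}\label{sec:nonklt}

In this section $B=0$. The construction in the next lemma follows \cite{LL23}.

\begin{lemma}\label{lem:extract}
Let $x$ be a non-klt point of a stable surface $X$ of any rank. There is a birational morphism $X'\to X$ with a single exceptional curve $E$, lying over $x$, such that $K_{X'}+E$ is the pullback $H$ of $K_X$ and the following hold.
\begin{enumerate}
\item Let $e=-E^2$. Either $e\ge\frac12$, or $e=\frac13$ and the twigs at $x$ have slopes $\frac12,\frac13,\frac56$ or $\frac13,\frac23,\frac23$. If $x$ is not rational, then $e\ge1$.
\item Let $s$ be the largest number for which $H-sE$ is nef, and assume $s<\frac16$. Then there is a contraction $\varphi\colon X'\to\oX$ of a single curve $F\ne E$ with $(H-sE)\cdot F=0$. The pair $(\oX,\oB=\varphi(E))$ is log canonical, $H=\varphi^*(K_{\oX}+\oB)-cF$ with $c>0$, and $(K_{\oX}+\oB)\cdot\oB>0$.
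\end{enumerate}
\end{lemma}
\begin{proof}
If the graph of $x$ has exactly three twigs, extract its central curve. Then $\theta_j^*=\theta_j$ and $e+\sum\theta_j\in\bZ$, which gives (1). Otherwise extract a curve $E$ of the minimal resolution $Y$ with $K_Y\cdot E\ge1$. Then $e=K_{X'}\cdot E\ge K_Y\cdot E\ge1$.

The divisor $H-tE=K_{X'}+(1-t)E$ is ample for small $t>0$. By the cone and contraction theorems \cite{Fuj12}, there is a $K_{X'}$-negative extremal contraction on whose fibers $H-sE$ is trivial. If it were a ruling with general fiber $\Phi$, then $H\cdot\Phi=E\cdot\Phi-2>0$ would give $s\ge\frac13$. So it contracts a single curve $F$, and $(\oX,(1-s)\oB)$ is log canonical. No log canonical threshold of a reduced divisor on a surface lies in $(\frac56,1)$ \cite[Cor.~3.3]{Pro02}, so $(\oX,\oB)$ is log canonical. Finally, $c>0$ because $H\cdot F>0$, and $(K_{\oX}+\oB)\cdot\oB=cF\cdot E>0$.
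\end{proof}

\begin{theorem}\label{thm:177}
The minimal volume of a stable surface of rank one that is not klt is $\frac1{177}$.
\end{theorem}

\begin{proof}
Take the surface from four lines with the survivors $(5,0,0,3)$, $(1,2,0,0)$, $(0,1,2,0)$, $(0,0,1,5)$. By \cite[\S\S3--4]{AL19c}, its singularities are a point of type $(2,3,6)$ with determinant $12$ and a chain of determinant $59$. In terms of the ample class $\eta$ with $\eta^2=\frac1{12\cdot59}$, a general line has degree $97$ and the survivors have degrees $14,27,43,11$. So $K_X\equiv(97-95)\eta$ is ample, and $K_X^2=\frac1{177}$.

Now let $X$ be any non-klt stable surface of rank one with $v\le\frac1{177}$, and apply Lemma~\ref{lem:extract}. From $(H-sE)^2\ge0$ we get $s^2\le v/e\le\frac1{59}$, so $s<\frac17$. Thus $(\oX,\oB)$ exists, and it is stable of rank one. Let $\bar v,d,\tau$ be its invariants. The class $A=\varphi^*(K_{\oX}+\oB)$ satisfies $A^2=A\cdot H=\bar v$ and $A\cdot E=\tau\bar v$. Expanding it in the orthogonal basis $H,E$ gives
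\begin{equation}\label{eq:harmonic}
\frac1v=\frac1{\bar v}+\frac{\tau^2}e .
\end{equation}

Let $p=\varphi(F)$. Suppose that $p$ is a node of $\oB$, of index $n$. Then $c$ is an integer, so $c=1$ and $F$ is toric over $p$. It meets $E$ at two plt points. Their indices $k_1,k_2$ lie in $\{1,2,3,4,6\}$, because $(K_{X'}+E)\cdot E=0$. The primitive vectors of $F$ and of the two branches satisfy $nu_F=k_2u_1+k_1u_2$. So $\gcd(k_1,k_2)$ divides $n$, and $F$ has multiplicity $(k_1+k_2)/n\le7$ in $\varphi^*\oB$. This multiplicity equals $E\cdot F/H\cdot F=1/s$, a contradiction. Hence $\oB$ is smooth at $p$, the map $E\to\oB$ is an isomorphism, and $F$ meets $E$ at a single point $q$.

Suppose that $x$ is not rational. Then $p_a(\oB)=1$, and $p$ is the only smooth point of $\oB$ that is singular on $\oX$. By Lemmas~\ref{lem:irrational} and~\ref{lem:genus}, $1/v\le24+12^2<177$, a contradiction.

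So $\oB\simeq\bP^1$. By Theorem~\ref{thm:three}, $1/\bar v\le78$. Then \eqref{eq:harmonic} gives $\tau^2\ge33$, so $\tau>5$ and Section~\ref{sec:formula} applies to $(\oX,\oB)$. The twigs at $x$ that do not lie over $q$ are also twigs of $(\oX,\oB)$. Call them \emph{old}. There are at least two old twigs, and all other twigs of $(\oX,\oB)$ lie over $p$.

Suppose that $\tau>7$. By Corollary~\ref{cor:slopes}(3), the old slopes are distinct elements of $\{\frac12,\frac23,\frac34\}$, and $p$ carries at most one twig. The determinants $3$ and $4$ do not occur together at $x$. So the full list of slopes is $\frac12,\frac23,\theta_3$ with $\theta_3<\frac56$, or $\frac12,\theta_2,\frac34$ with $\theta_2<\frac34$. In both cases $\bar v=\sum\theta_j-2<0$, which is absurd.

Thus $\tau\le7$. If $e\ge\frac12$, then $1/v\le78+98<177$. So $e=\frac13$, $\bar v\le\frac1{30}$ and $d\le\frac7{30}$. Let $k$ be the index of the plt point $q$, so that $d=c_p-1+\frac1k$. Then $k>1$, since $d<\frac12$. If $p$ is dihedral, then $k=6$ and the slopes are $\frac12,\frac13,\frac12,\frac12$, whose sum is less than $2$. So $p$ is a plt point, of some index $r$, and there are three twigs. By Corollary~\ref{cor:slopes}(2) and Lemma~\ref{lem:extract}(1), the old slopes are $\frac12$ and $\frac56$, and $k=3$. Now $d=\frac13-\frac1r\le\frac7{30}$ gives $r\le10$. If $\theta$ is the slope at $p$, then $\bar v=\theta-\frac23\ge\frac1{3r}\ge\frac1{30}$. Hence $1/v\le30+3\cdot49=177$.
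\end{proof}

\section{Limit points of volumes}\label{sec:limits}

\begin{definition}
A component $C$ of the boundary of a stable pair is \emph{removable} if $H\cdot C\le c_p$ for some point $p$ of its normalization.
\end{definition}

By \eqref{eq:adj}, a rational component with at most three nonzero $c_p$ is removable. In particular, every boundary component of a stable pair from four lines is removable.

Let $L\cap L'$ be a node of an snc divisor. Repeated blowups of nodes over it produce curves with \emph{weights} $(x,y)$, their multiplicities in the pullbacks of $L$ and $L'$. If $F$ has weights $(\alpha,\beta)$, let $F^\vee$ be the exceptional divisor in which the curve with weights $(x,y)$ has coefficient $\min(\beta x,\alpha y)$. The weight vectors of adjacent curves form a basis of $\bZ^2$. It follows that $F^\vee\cdot F=-1$ and that $F^\vee$ is orthogonal to the other exceptional curves. So $(F^\vee)^2=-\alpha\beta$.

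By the descending chain condition, it suffices to study increasing sequences of volumes.

\begin{theorem}\label{thm:limit}
Let $(X_n,B_n)$ be stable pairs whose volumes increase strictly to $v<\infty$. After passing to a subsequence, there is a non-klt stable pair $(X,B)$ of volume $v$ with the following properties.
\begin{enumerate}
\item If $\rk X_n\le R$ for all $n$, then $\rk X\le R$.
\item If moreover $\rk X=R$, then $B$ consists of one component for each component of $B_n$, and of at least one new component. The new components are removable, and so are those that correspond to removable components of $B_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We pass to subsequences freely.

\smallskip\emph{Step 1: a common model.}
Stable pairs of bounded volume are log birationally bounded; see \cite{Ale94}, or \cite[Thm.~1.3]{HMX14} and \cite[Thm.~3.1]{HMX13}. So we may assume that $X_n$ is birational to a fiber $(Z_n,D_n)$ of a fixed projective family of snc pairs, where $D_n$ contains the strict transform of $B_n$ and all curves contracted by $Z_n\dashrightarrow X_n$. We may also assume that the base is smooth and connected, and that all strata are smooth over it with connected fibers.

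Let $F$ be a curve on $X_n$ that is exceptional over $Z_n$. Pull back $K_{X_n}+B_n$ to a common resolution and push it forward to $K_{Z_n}+\Theta$, so that $\Theta\le D_n$. The pullback is nef, and positive on $F$. By the negativity lemma, the log discrepancies satisfy
\[
0\le a(F;Z_n,D_n)\le a(F;Z_n,\Theta)<a(F;X_n,B_n)\le1 .
\]
The first and the last are integers. So $F$ is obtained by blowing up nodes of $D_n$, and $F\not\subset B_n$. Let $f_n\colon Y_n\to Z_n$ be a sequence of blowups of nodes that extracts all such $F$. Then $Y_n\to X_n$ is a morphism, and it contracts only components of the total transform of $D_n$. The pullback of $K_{X_n}+B_n$ is
\[
P_n=K_{Y_n}+\sum_E(1-a_n(E))E,\qquad a_n(E)\ge0,
\]
where $E$ runs over those components. If $P_n\cdot E>0$, then $a_n(E)$ is $0$ or $1$, according as $E$ is in $B_n$ or not. In this proof, a \emph{survivor} is an $f_n$-exceptional curve $F$ with $\lambda_F:=P_n\cdot F>0$.

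The blowups and the divisors $P_n$ extend over the family, with constant intersection numbers. On a very general fiber all the $P_n$ are nef and the Picard number is minimal. We replace all $(Z_n,D_n)$ by one such fiber $(Z,D)$.

Let $Q_n=f_{n*}P_n$. It is nef, and $f_n^*Q_n-P_n=\sum\lambda_FF^\vee$. So a curve $E$ with weights $(x,y)$ over $L\cap L'$ has
\begin{equation}\label{eq:a}
a_n(E)=x\,a_n(L)+y\,a_n(L')+\sum_F\lambda_F\min(\beta_Fx,\alpha_Fy),
\end{equation}
where $F$ runs over the survivors over this node and $(\alpha_F,\beta_F)$ are its weights. Since $a_n=1$ on all survivors, \eqref{eq:a} shows that the weights of two survivors over one node are incomparable in the product order on $\bZ_{>0}^2$.

By a diagonal argument, we may assume that each curve is a survivor either for almost all $n$ or for finitely many $n$. Antichains in $\bZ_{>0}^2$ are finite, so there are finitely many curves of the first kind. We blow up $Z$ so that it contains them. Then the minimum of $\alpha_F+\beta_F$ over the survivors tends to infinity with $n$.

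We may assume that the set $S$ of components $L$ of $D$ with $P_n\cdot L=0$ does not depend on $n$, and neither do the values $a_n(L)$ for $L\notin S$. Here and below $L$ also denotes the strict transform. If $N_n$ is the number of survivors, then
\begin{equation}\label{eq:rank}
\rho(Z)+N_n-|S|\le\rk X_n .
\end{equation}
If $N_n=0$, these data determine $P_n^2$, because $S$ is negative definite. So we may assume that $N_n\ge1$.

\smallskip\emph{Step 2: the limit.}
Since $Q_n$ is nef, the numbers $a_n(L)$ are bounded. Assume that $a_n(L)\to a(L)$, and let $Q=\lim Q_n$. By \eqref{eq:a} and the projection formula,
\begin{gather}
1\ge\alpha_Fa_n(L)+\beta_Fa_n(L')+\lambda_F\alpha_F\beta_F,\label{eq:one}\\
Q_n\cdot L=P_n\cdot L+\sum_F\lambda_F\ord_F(L).\label{eq:deg}
\end{gather}
By \eqref{eq:deg}, the sums $\sum\lambda_F(\alpha_F+\beta_F)$ are bounded. So $\sum\lambda_F\to0$. A survivor has coefficient at most $1$ in $f_n^*Q_n-P_n$, so
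\[
0\le Q_n^2-P_n^2=P_n\cdot(f_n^*Q_n-P_n)\le\sum\lambda_F .
\]
Thus $Q$ is nef and $Q^2=v$.

If $a(L)>0$, then $\ord_F(L)$ is bounded by \eqref{eq:one}, and $Q\cdot L=\lim P_n\cdot L$. If in addition $Q\cdot L>0$, it follows that $L\notin S$ and $a_n(L)=a(L)=1$. Let $\Delta$ be the sum of the other components of $D$, those with $a(L)=0$ or $Q\cdot L=0$. Then
\[
K_Z+\Delta=Q+\sum_{Q\cdot L=0}a(L)L
\]
is a Zariski decomposition. Let $(X,B)$ be the log canonical model of $(Z,\Delta)$. It has volume $v$, and the components of $B$ are the curves $L$ with $a(L)=0$ and $Q\cdot L>0$.

As $Q_n\le K_Z+\Delta$ is nef, we have $Q_n\le Q$, that is, $a_n\ge a$. Choose survivors over a fixed node with $\alpha_F\to\infty$. Then \eqref{eq:one} shows that
\begin{equation}\label{eq:node}
\text{some node $L\cap L'$ carrying survivors has $a(L)=0$ and $a(L')<1$.}
\end{equation}
In particular, $(X,B)$ is not klt.

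\smallskip\emph{Step 3: ranks.}
Let $\rk X_n\le R$. By \eqref{eq:rank} we may assume that $N_n=N$ is constant. Arrange the survivors into $N$ sequences, each over a fixed node, such that all the numbers $\lambda_F\ord_F(L)$ converge. Say that a sequence \emph{contributes to $L$} if this limit is positive. Since $\lambda_F\alpha_F\beta_F\le1$ and $\alpha_F+\beta_F\to\infty$, a sequence contributes to at most one curve. Let $S'=\{L\in S: Q\cdot L>0\}$. By \eqref{eq:deg}, each $L\in S'$ receives a contribution. Hence $|S'|\le N$ and
\[
\rk X\le\rho(Z)-|S|+|S'|\le R-N+|S'|\le R .
\]

Suppose that $\rk X=R$. Then $|S'|=N\ge1$, each $L\in S'$ receives exactly one contribution, and no other curve receives any. For $L\in S'$ we have $a(L)=0$ by Step 2, and \eqref{eq:one} gives
\[
Q\cdot L=\lim\lambda_F\alpha_F\le1-a(L').
\]
The right side is the coefficient of the different at $L\cap L'$. So $L$ is a removable component of $B$. These are the new components.

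A curve $L\notin S$ with $a_n(L)=1$ is not in $B$. The remaining $L\notin S$ are the components of $B_n$. They satisfy $Q\cdot L=\lim P_n\cdot L\ge\frac1{42}$, so they are components of $B$. By \eqref{eq:a}, the different of $(X_n,B_n)$ has coefficient at most $1-a_n(L')$ at the point $L\cap L'$ of $L$. So removability passes to the limit.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $(X,B)$ be a stable pair of volume $v$ and rank $R$.
\begin{enumerate}
\item If $C$ is a removable component of $B$, then $v$ is a limit of smaller volumes of stable pairs of rank at most $R$, whose boundaries are the images of $B-C$. A removable component of $B-C$ that is not contracted stays removable. If $R=1$, no component of $B-C$ is contracted.
\item If $B=0$, and on some log resolution a curve of log discrepancy $0$ meets a curve of log discrepancy less than $1$, then $v\in\Acc(\bK_{R+1})$.
\end{enumerate}
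\end{lemma}
\begin{proof}
Take a log resolution $Y\to X$. Let $\Delta$ be the sum of the strict transform of $B$ and all exceptional curves, and let $P$ be the pullback of $H$. In both cases there is a node $C\cap L$ of $\Delta$ whose branches have log discrepancies $0$ and $1-c<1$. In case (1) we choose it so that $P\cdot C\le c$.

Let $f\colon Y_n\to Y$ be the $n$ blowups that extract the curve $F$ with weights $(n,1)$. Define $\Delta_n$ by $K_{Y_n}+\Delta_n=f^*(K_Y+\Delta)-F$. The divisor $f^*P-\frac1nF^\vee\le K_{Y_n}+\Delta_n$ has square $v-\frac1n$ and meets $f^*P$ positively. So for large $n$, Riemann--Roch shows that $K_{Y_n}+\Delta_n$ is big, of volume at least $v-\frac1n$. Write its positive part as $P_n=K_{Y_n}+\Theta_n$, and write $f^*P=K_{Y_n}+\Theta$. Then $\Theta_n\le\Theta$. The coefficient of $F$ is $c$ in $\Theta$ and at most $0$ in $\Theta_n$. By Lemma~\ref{lem:strict}, $P_n^2<v$.

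Let $E$ be a component of $\Delta_n$ with $P_n\cdot E>0$. It has coefficient $1$ in $\Theta_n$, hence also in $\Theta$. Therefore
\[
P_n\cdot E\le f^*P\cdot E-c\,F\cdot E .
\]
So the log canonical model of $(Y_n,\Delta_n)$ contracts all curves exceptional over $X$ other than $F$, and in case (1) it contracts $C$ as well. This gives the bounds on the rank. In case (1) with $R=1$ nothing else can be contracted, since the rank is positive. Finally, removability says that $2g-2+\sum_{q\ne p}c_q\le0$ for some $p$, and the coefficients $c_q$ can only decrease.
\end{proof}

\begin{theorem}\label{thm:acc}
Let $k\ge1$. Then $\Acc^k(\bK_1^+)$ is the set of volumes of stable pairs of rank one with at least $k$ removable boundary components. The set $\Acc^k(\bK_1)$ consists of the volumes of those among them in which every boundary component is removable.
\end{theorem}
\begin{proof}
Use induction on $k$. Theorem~\ref{thm:limit} with $R=1$ gives one inclusion, since there $\rk X=1$ automatically. Repeated use of Lemma~\ref{lem:converse}(1) gives the other, because $\Acc^{k+1}\subset\Acc^k$ for $k\ge1$.
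\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
The lower bounds follow from Theorems~\ref{thm:acc}, \ref{thm:three} and~\ref{thm:components}. The cases 2, 4, 7, 1 of \cite[\S6]{AL19c} have one boundary component and volumes $\frac1{78},\frac1{70},\frac1{60},\frac1{42}$. Case 8 has two components and volume $\frac16$, and case 12 has three components and volume $\frac12$. All these components are removable, so Theorem~\ref{thm:acc} applies.
\end{proof}

\section{Limit points of order four}\label{sec:four}

Let $(X,B)$ have rank one and four removable components $B_1,\dots,B_4$. Any two components of $B$ meet, and $H\cdot B_i\le1$. By \eqref{eq:adj}, $B$ has no other component, each $B_i$ is a smooth rational curve with $H\cdot B_i=1$, and $B_i\cap B_j$ is a single point $p_{ij}$. Also, $X$ is smooth along $B$ away from these six nodes. Since $B_i\cdot B_j=1/v$, the volume is an integer $n$, and every node has index $n$. Four lines in the plane give $n=1$. So, by Theorem~\ref{thm:acc}, the next two lemmas prove Theorem~\ref{thm:main}(3).

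\begin{lemma}
One has $n\notin\{2,3,6\}$.
\end{lemma}
\begin{proof}
For these $n$, each node is resolved by the chain $[n]$ or by the chain $A_{n-1}$ of $(-2)$-curves. It adds $\frac1n$ or $\frac{n-1}n$ to the self-intersection of each branch. For $n=3,6$, the equality $B_i^2=\frac1n$ forces exactly one node on each $B_i$ to have type $A_{n-1}$. For $n=2$ the two types coincide. So we may assume that $p_{12}$ and $p_{34}$ have type $A_{n-1}$ and that the other four nodes have type $[n]$. Then $\wB_i^2=-1$ on the minimal resolution $Y$.

The chains $[1,2,\dots,2,1]$ from $\wB_1$ to $\wB_2$ and from $\wB_3$ to $\wB_4$ are two reduced fibers of a ruling of $Y$. The four curves $[n]$ are disjoint sections, and they are the only horizontal exceptional curves. For a fiber $\Phi$, let $\sigma(\Phi)\ge1$ be the number of its components not contracted on $X$. Counting curves gives
\[
\rk X=-2+\sum_\Phi(\sigma(\Phi)-1).
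\]

The cross-ratio of the four sections is a morphism $\bP^1\to\overline M_{0,4}\simeq\bP^1$. After contracting $A_{n-1}$, the first fiber is a stable four-pointed curve, and the total space has local equation $uw=t^n$ at its node. So the morphism is nonconstant, of degree at least $n$. By the Hurwitz formula, at least $n+2$ fibers map to the three boundary points of $\overline M_{0,4}$. In such a fiber the four disjoint sections cannot all meet the same component. The components that they meet are not contracted on $X$, so $\sigma\ge2$. Hence $\rk X\ge n>1$, a contradiction.
\end{proof}

For existence we use quotients of the generalized Dwork family; see \cite{Kat09} for its monodromy.

\begin{lemma}
For every $n\ge4$ other than $6$, there is a stable pair of rank one and volume $n$ whose boundary consists of four removable components.
\end{lemma}
\begin{proof}
Write $n=a_1+\dots+a_4$ with positive $a_i$ prime to $n$. One can take $a=(1,1,2,n-4)$ if $n$ is odd, $a=(1,1,\frac n2-1,\frac n2-1)$ if $4\mid n$, and $a=(1,1,\frac n2-4,\frac n2+2)$ otherwise. For $\lambda$ in a small disc, the surface $S_\lambda\subset\bP^3$ with equation
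\[
\Psi_\lambda=y_1^n+y_2^n+y_3^n+y_4^n-\lambda y^a=0
\]
is smooth, and the coordinate planes cut out an snc divisor $D$ on it, with $K_{S_\lambda}+D=\cO(n)$. The group $G=\{\zeta\in\mu_n^4:\zeta^a=1\}/\mu_n$ has order $n^2$. It acts on $S_\lambda$ freely in codimension one, since the $a_i$ are prime to $n$. So the quotient $(X,B)$ of $(S_\lambda,D)$ is stable, with $v=n^3/n^2=n$ and $H\cdot B_i=1$. Each of the four components $B_i$ contains a node, so it is removable.

It remains to show that for very general $\lambda$ the space $V=H^2_{\rm prim}(S_\lambda,\bQ)^G$ contains no nonzero algebraic class. Let $\Omega$ be the standard $3$-form on $\bP^3$. For $b\in\bZ_{>0}^4$ with $|b|=\sum b_i$ divisible by $n$, put
\[
[b]=\Res\frac{y^b\,\Omega}{y_1y_2y_3y_4\,\Psi_0^{|b|/n}}\in H^2_{\rm prim}(S_0,\mathbb C).
\]
By \cite{Gri69}, the classes $[b]$ with all $b_i<n$ form a basis, and reduction of the pole order gives $[b+ne_i]=\frac{b_i}{|b|}[b]$. The $G$-invariant basis vectors are those with $b\equiv ka\pmod n$ for some $k$. No entry of $ka$ is divisible by $n$ when $0<k<n$. So $[a],[2a],\dots,[(n-1)a]$ form a basis of $V\otimes\mathbb C$.

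The $2$-form $\omega_\lambda=\Res\big(y^a\Omega/(y_1y_2y_3y_4\Psi_\lambda)\big)$ is holomorphic and $G$-invariant. The $k$-th derivative of its class at $\lambda=0$ is $k!\,[(k+1)a]$. The cup product is nondegenerate on $V$. So for each nonzero $\gamma\in V$, the holomorphic function $\lambda\mapsto\gamma\cdot\omega_\lambda$ is not identically zero. It vanishes wherever $\gamma$ is algebraic. Hence $\rk X=1$ for all but countably many $\lambda$.
\end{proof}

\begin{remark}
Finite accumulation complexity is special to rank one. Take $\bP^1\times\bP^1$ with three horizontal and $k\ge3$ vertical lines. The vertical lines are removable. They can be removed one after another by Lemma~\ref{lem:converse}(1), since those that remain have square zero and are not contracted. So $\Acc^k(\bK_2^+)\ne\emptyset$ for every $k$.
\end{remark}

\section{The smallest limit point in every rank}\label{sec:ranks}

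The rank and the Picard number can differ only if there is a non-rational singularity. Such surfaces have no small limit points.

\begin{lemma}\label{lem:nonrational}
In Theorem~\ref{thm:limit}, suppose that each $X_n$ has a non-rational singular point. Then $v\ge\frac5{252}>\frac1{60}$.
\end{lemma}
\begin{proof}
We use Steps 1 and 2 of that proof, which need no bound on the rank. The curves of log discrepancy $0$ over the singular point give an elliptic curve or a cycle $C\subset D$. We may assume that it does not depend on $n$. We have $a=0$ on $C$, and no survivor lies over a node of the cycle. If $Z$ is rational, then $|K_Z+C|\ne\emptyset$.

Suppose $B\ne0$. If $K_Z+\Delta-L$ is pseudoeffective for some component $L$ of $B$, then $v\ge Q\cdot L\ge\frac1{42}$. Assume that this never happens. If $Z$ is rational, then $B$ is the image of $C$, and $v\ge\frac1{36}$ by Lemma~\ref{lem:genus}. If $Z$ is not rational, Lemma~\ref{lem:irrational} shows that the components of $B$ are irrational and that $v\ge\frac16$.

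Suppose $B=0$. Then $C$ maps to a simple elliptic or cusp point $x_0\in X$. Over such a point, the curves with $a<1$ form exactly one elliptic curve or one cycle. So the node in \eqref{eq:node} lies over a non-klt point $x\ne x_0$ that is not simple elliptic. Apply Lemma~\ref{lem:extract} to $x$. The curve $E$ is rational and is not in $C$. So $K_Z+\Delta-E$ is pseudoeffective, whether or not $Z$ is rational. Hence so is $K_{X'}=H-E$, and
\[
v=H\cdot(H-sE)\ge E\cdot(H-sE)=se .
\]
If $s\ge\frac16$, this is at least $\frac1{18}$. Otherwise it equals $d-s\oB^2$, where $d=(K_{\oX}+\oB)\cdot\oB\ge\frac1{42}$. If $\oB^2>0$, then $\oB$ is nef, so $K_{\oX}\cdot\oB\ge0$. Thus $\oB^2\le d$ in any case, and $v\ge\frac56d\ge\frac5{252}$.
\end{proof}

\begin{example}\label{ex:rank2}
The extremal examples of \cite{AL19a,LL23} have rank at most two. To check this, take four lines and the survivors
\[
(1,2,0,0),\quad(2,0,3,0),\quad(0,1,0,3),\quad(0,0,3,1).
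\]
As a fifth survivor take either $B=L_1$, or $F=(1,0,0,6)$ with $B=0$. In the first case $B$ has plt points of indices $2,3,7$, and the remaining singularity is the chain $[2,2,2,4,2]$. In the second case the singularities are this chain, a point of type $(2,3,6)$ with central curve $L_1$, and the chain $[9,2,2]$ starting at $L_4$. There $L_4$ has log discrepancy $\frac4{25}$.

The linear form $\frac1{11}(w_1+5w_2+3w_3+2w_4)$ equals $1$ on $(1,1,1,1)$ and on the four displayed weight vectors. It follows that $H\equiv\frac1{11}B$ in the first case and $H\equiv\frac2{11}F$ in the second. We have $H\cdot B=\frac1{42}$ by \eqref{eq:adj}, and $H\cdot F=\frac16(1-\frac{24}{25})=\frac1{150}$ by \eqref{eq:a}. So $H$ is nef, and the log canonical models have rank at most $2$ and volumes $\frac1{462}$ and $\frac1{825}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
The case $R=1$ is part of Theorem~\ref{thm:main}. Let $v\in\Acc(\bK_R^+)$, and let $(X,B)$ be the non-klt pair given by Theorem~\ref{thm:limit}. If $B\ne0$, then $v\ge\frac1{462}$ by \cite[Thm.~1.4]{LS23}. If $B=0$, then $v\ge\frac1{825}$ by \cite[Thm.~1.1]{LL23}. If $B=0$ and $R=2$, then $\rk X=1$ by Theorem~\ref{thm:limit}(2), so $v\ge\frac1{177}$ by Theorem~\ref{thm:177}. This proves the lower bounds. By Example~\ref{ex:rank2} and Lemma~\ref{lem:converse}, $\frac1{462}\in\Acc(\bK_2)$ and $\frac1{825}\in\Acc(\bK_3)$.

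Finally, by Lemma~\ref{lem:nonrational}, a limit point below $\frac5{252}$ is a limit of volumes of surfaces with rational singularities, and for those $\rho=\rk$. So the conditions $\rho(X)\le R$ and $\rk X\le R$ give the same limit points in this range.
\end{proof}

\end{document}
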